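\documentclass[12pt,reqno]{amsart}

\title[A Short Proof of Nagai's Theorem]{A Short Proof of Nagai's Theorem on
O'Grady's Six Dimensional Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb,enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\def\lto{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\length}{length}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}

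\begin{abstract}
We give a short proof of Nagai's theorem that the divisor of non-locally-free
sheaves on O'Grady's sixfold contracts, as a $\mathbb P^1$-bundle, onto a
product of two Kummer surfaces. The proof needs no description of the special
fibers over the Donaldson-Uhlenbeck compactification, and no computer algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a complex abelian surface $A$ with $NS(A)=\mathbb Z H$, $H$ ample, and put
$\hat A=\Pic^0(A)$. Gieseker-semistable sheaves on $A$ with
$(\mathrm{rank},c_1,c_2)=(2,0,2)$ have a projective moduli space, which maps to
$A\times\hat A$ by $[F]\mapsto(\sum c_2(F),\det F)$. We write $X$ for the fiber
over the origin. O'Grady's six dimensional example \cite{OG6} is the symplectic
resolution
\[
\pi:\widetilde X\to X.
\]
Let $\varphi_X:X\to X^{DU}$ be the morphism onto the image of $X$ in the
Donaldson-Uhlenbeck compactification, $B\subset X$ the locus of
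non-locally-free sheaves, and $\widetilde B\subset\widetilde X$ its strict
transform. Our purpose is to give a simple proof of the following result.

\begin{MainTheorem}[Nagai \cite{N}]
\leavevmode
\begin{enumerate}[(i)]
\item The divisor $\widetilde B$ is the exceptional locus of a projective
birational morphism $f:\widetilde X\to X'$ onto a normal variety, which fits in
a commutative diagram
\[
\xymatrix @C=10pt @R=17pt {
& \widetilde X \ar[ld]_{\pi} \ar[rd]^{f}\\
X \ar[rd]_{\varphi_X} & & X'\ar[ld] \\
& X^{DU} }
\]
\item The image $f(\widetilde B)$ is isomorphic to
$\Kum(\hat A)\times\Kum(A)$, and $\widetilde B\to f(\widetilde B)$ is a
$\mathbb P^1$-bundle. The variety $X'$ is singular exactly along
$f(\widetilde B)$, where it is a locally trivial family of surface
singularities of type $A_1$.
\end{enumerate}
\end{MainTheorem}

The difficulty is to show that no flop is needed and that the fibers of $f$ do
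not jump in dimension, although those of $B\to\varphi_X(B)$ do. Nagai settles
this by determining every fiber of $\varphi_X$, and then its scheme theoretic
intersection with the strictly semistable locus $\Sigma$. This takes a GIT
model of each fiber, a study of deformation spaces of sheaves, and Gr\"obner
basis computations by machine. The cone of curves is then found from
intersection numbers due to O'Grady \cite{OG6} and Perego \cite{P}, and the
proof ends with Wierzba's theorems on symplectic contractions \cite{W}. More
recently, Mongardi--Rapagnetta \cite{M-R} described the K\"ahler cone of every
manifold of this deformation type by first computing the monodromy group. We
use none of these results.

Our proof rests on one observation: \emph{$\Sigma$ is finite over $X^{DU}$}.
The exceptional divisor $E$ of $\pi$ is therefore negative on every curve that
lies in $E$ and maps to a point of $X^{DU}$. Now contract any extremal ray over
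$X^{DU}$ on which $E$ is positive. A fiber of dimension two or more would meet
$E$ in a curve, on which $E$ would be both positive and negative. So the
non-trivial fibers are curves. On a symplectic manifold such a contraction must
be divisorial, and the only divisor available is $\widetilde B$.

This way of bounding the fibers of a contraction is borrowed from the theory of
Fano manifolds; see Bonavero--Campana--Wi\'sniewski \cite{B-C-W}, proof of
Proposition 1. What we add is that it applies here, where it replaces
\S\S 2--5 of \cite{N} and the computation of the cone of curves. It does not
recover Nagai's equations for the special fibers of $\varphi_X$, which are not
part of the Main Theorem.

The article has four sections. In \S 1 we collect the elementary facts about
$B$ that we need. They are essentially in \cite{OG6} and \cite{N}, and we
include proofs. In \S 2 we construct $f$. In \S 3 we describe it through the
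Hilbert scheme of the contracted curves. This is a special case of Wierzba's
theory \cite{W}, and Lemmas \ref{smooth} and \ref{proper} follow his
arguments. Where he goes on to use a theorem of Wilson on threefolds, we argue
directly with the symplectic form (Lemma \ref{embedding}), in the spirit of
Namikawa \cite{Nam}, \S 1. In \S 4 we identify the base. As in \cite{N}, this
is done by showing that it has only one possible model.

The argument does not carry over as it stands to the ten dimensional example
\cite{OG10}, whose strictly semistable locus is not finite over the
Donaldson-Uhlenbeck compactification.

\section{The locus of non-locally-free sheaves}

\subsection{}\label{facts}
We take from the literature only the basic descriptions of $\pi$ and
$\varphi_X$.
\begin{enumerate}[(a)]
\item The strictly semistable locus of $X$ is
\[
\Sigma=\{[\mathfrak m_pL\oplus\mathfrak m_{-p}L^{-1}]\mid
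(L,p)\in\hat A\times A\}.
\]
The morphism $\pi$ is the blowing-up of $\Sigma$ with its reduced structure,
and $\widetilde X$ is a smooth connected projective sixfold with a holomorphic
symplectic form $\sigma$ (\cite{OG6}, \cite{L-S}; see \cite{P-R} for
polarizations of arbitrary degree).
\item For a semistable sheaf $F$, let $\gr F$ be the direct sum of the factors
of a Jordan-H\"older filtration for $\mu$-stability with torsion free factors.
Two points of $X$ have the same image under $\varphi_X$ if and only if they
have isomorphic bundles $(\gr F)^{**}$ and the same $0$-cycle attached to
$(\gr F)^{**}/\gr F$ (\cite{Li}; \cite{H-L}, Theorem 8.2.11).
\end{enumerate}
We denote by $\mathcal P$ the Poincar\'e bundle on $\hat A\times A$. We view
$\Kum(A)$ as the space of length two subschemes of $A$ with sum zero, likewise
for $\hat A$, and we put $Y=\Kum(\hat A)\times\Kum(A)$.

\begin{lemma}[cf. \cite{OG6}, Lemma 4.3.3]\label{dual}
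Let $F$ be a stable sheaf with $[F]\in X$, and let $G=F^{**}$. If $F$ is
locally free, it is $\mu$-stable. Otherwise, $G$ is an extension of $L^{-1}$ by
$L$ for some $L\in\hat A$, the quotient $G/F$ has length $2$, and every
subsheaf $L'\subset G$ with $L'\in\hat A$ maps onto $G/F$.
\end{lemma}

\begin{proof}
The bundle $G$ is $\mu$-semistable, and $\length(G/F)=2-c_2(G)$.

Suppose that $G$ is $\mu$-stable. Then
$H^0(G\otimes L)=H^2(G\otimes L)=0$ for all $L\in\hat A$, so
$R^1\pr_{\hat A*}(\mathcal P\otimes\pr_A^*G)$ is a vector bundle. By
Grothendieck-Riemann-Roch, its Chern character is $(c_2(G),0,-2)$. A bundle of
rank at most one with $c_1=0$ has $\ch_2=0$. Hence $c_2(G)\geqslant2$, and
$F=G$.

Suppose that $G$ is not $\mu$-stable. As $NS(A)=\mathbb ZH$, there is an exact
sequence
\[
0\lto L\lto G\lto I_WL^{-1}\lto0
\]
with $L\in\hat A$ and $W$ a finite subscheme of length $c_2(G)$. For
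$L'\subset G$ with $L'\in\hat A$, stability gives
$\chi(F\cap L')<\chi(F)/2=-1$. This says that the image of $L'$ in $G/F$ has
length at least $2$. Since $\length(G/F)=2-\length W$, the scheme $W$ is empty
and every such $L'$ maps onto $G/F$.
\end{proof}

\subsection{}\label{finite}
In the second case of the lemma, $G/F\cong\mathcal O_\xi$ for a subscheme
$\xi\subset A$ of length two, and we have
\[
0\lto I_\xi L\lto F\lto L^{-1}\lto0.
\]
The condition $\sum c_2(F)=0$ means that $\xi\in\Kum(A)$. So for every point of
$B$, stable or not, the invariants in \ref{facts}(b) have the form
$(L\oplus L^{-1},[p]+[-p])$. Put $S=\varphi_X(B)$. It follows that
$B=\varphi_X^{-1}(S)$, that $\varphi_X$ is injective outside $B$, and that the
composition
\[
\hat A\times A\lto\Sigma\lto S
\]
is surjective, with the orbits of $\{\pm1\}\times\{\pm1\}$ as its fibers. In
particular, \emph{$\Sigma$ is finite over $X^{DU}$}. Moreover, the induced
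morphism $(\hat A/\{\pm1\})\times(A/\{\pm1\})\to S$ is bijective, so $Y\to S$
is birational. Let $S^\circ\subset S$ be the open set where neither $L$ nor $p$
is $2$-torsion.

\begin{proposition}\label{boundary}
\leavevmode
\begin{enumerate}[(i)]
\item For $\gamma\in S^\circ$, the set $B_\gamma=\varphi_X^{-1}(\gamma)$ is an
irreducible curve that meets $\Sigma$ in two points.
\item $B$ is irreducible of dimension $5$, and $B\setminus\Sigma\to S$ has a
rational section.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\gamma$ be the image of $(L,p)$. As $H^1(L^2)=0$, a stable sheaf in
$B_\gamma$ is the kernel of a surjection
$L\oplus L^{-1}\to\mathcal O_p\oplus\mathcal O_{-p}$. We write it as a
$2\times2$ matrix with columns indexed by $L$ and $L^{-1}$. By Lemma
\ref{dual} no entry vanishes, so we can rescale the columns to get
\[
\begin{pmatrix}1&1\\ s&t\end{pmatrix}.
\]
Conversely, this matrix defines a surjection for each $(s:t)\in\mathbb P^1$.
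Its kernel $F$ is $\mu$-semistable, and the only saturated subsheaves of $F$ of
rank one and degree zero are $F\cap L$ and $F\cap L^{-1}$. If $st\neq0$, both
have $\chi=-2$, and $F$ is stable. If $s=0$ or $t=0$, then $F$ is strictly
semistable, and we obtain the two points
$[\mathfrak m_pL^{\pm1}\oplus\mathfrak m_{-p}L^{\mp1}]$ of $\Sigma$ over
$\gamma$. Thus $B_\gamma$ is the image of a non-constant morphism from
$\mathbb P^1$.

(ii) Let $[F]\in B\setminus\Sigma$ and $G=F^{**}$. If $G$ were $L\oplus L$,
some copy of $L$ in it would map to zero in a length one quotient of $G/F$,
against Lemma \ref{dual}. So either $G=L\oplus L^{-1}$ with
$L\not\cong L^{-1}$, or $G$ is a non-split self-extension of a $2$-torsion line
bundle $L$, given by a line in $\Ext^1(L,L)=T_L\hat A$. In both cases $G$ is
isomorphic to
\[
G_\eta=\pr_{A*}(\mathcal P_{|\eta\times A})
\quad\text{for some }\eta\in\Kum(\hat A).
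\]
The spaces $\Hom(G_\eta,\mathcal O_\xi)$, for $(\eta,\xi)\in Y$, form a vector
bundle of rank $4$ on $Y$. The surjections with stable kernel form an open
subset of it, whose image in $X$ is exactly $B\setminus\Sigma$. Hence
$B\setminus\Sigma$ is irreducible, and a local section of the vector bundle
that meets this open subset gives the rational section. By (i), the closure of
$B\setminus\Sigma$ contains a dense subset of $\Sigma$, so it is $B$, and
$\dim B=\dim S+1=5$.
\end{proof}

\section{An extremal ray over the Donaldson-Uhlenbeck compactification}

Put $g=\varphi_X\circ\pi$; it is birational by \S\ref{finite}. Let $E$ be the
exceptional Cartier divisor of the blowing-up $\pi$. Its support is
$\pi^{-1}(\Sigma)$, and $-E$ is $\pi$-ample. For $\gamma\in S^\circ$, let
$\beta_\gamma\subset\widetilde X$ be the strict transform of $B_\gamma$.

\begin{theorem}\label{contraction}
There is a birational morphism $f:\widetilde X\to X'$ over $X^{DU}$, with $X'$
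normal and projective, such that
\begin{enumerate}[(i)]
\item $f$ contracts some curve, and all its fibers have dimension at most one;
\item every irreducible curve contracted by $f$ lies in $\widetilde B$, and it
equals $\beta_\gamma$ if it lies over $\gamma\in S^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
The pull-back by $g$ of an ample divisor is big, so a multiple of it is
linearly equivalent to the sum of an ample divisor and an effective divisor
$\Delta$. Recall that $K_{\widetilde X}=0$. For small rational
$\varepsilon>0$, the pair $(\widetilde X,\varepsilon\Delta)$ is klt and
$-(K_{\widetilde X}+\varepsilon\Delta)$ is $g$-ample. By the relative cone and
contraction theorem (\cite{K-M}, Theorem 3.25),
$\overline{NE}(\widetilde X/X^{DU})$ is generated by finitely many extremal
rays, and each of them is spanned by a curve and can be contracted over
$X^{DU}$.

By Proposition \ref{boundary}(i), $\beta_\gamma$ meets $E$ and is not contained
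in it, so $E\cdot\beta_\gamma>0$. Hence $E$ is positive on one of the extremal
rays. Let $f$ be the contraction of this ray. Then
\begin{equation}\label{positive}
E\cdot C>0\quad\text{for every curve $C$ contracted by $f$.}
\end{equation}

No irreducible curve $C$ contracted by $f$ lies in $E$. Indeed, $\pi(C)$ would
lie in a fiber of the finite morphism $\Sigma\to X^{DU}$. It would be a point,
and we would have $E\cdot C<0$.

If a fiber of $f$ had a component of dimension at least two, this component
would meet $E$ by \eqref{positive}. As $E$ is Cartier, the intersection would
contain a curve, which we have just excluded. This proves (i).

Since a contracted curve $C$ is not in $E$, it is the strict transform of a
curve $\pi(C)$ in a fiber of $\varphi_X$. So (ii) follows from \S\ref{finite}
and Proposition \ref{boundary}(i).
\end{proof}

\section{The family of contracted curves}

From now on, a \emph{contracted curve} is a reduced irreducible curve in a
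fiber of $f$. Each fiber contains only finitely many of them. We use Ran's
estimate: a rational curve on a projective symplectic manifold of dimension
$2n$ moves in a family of dimension at least $2n-2$ (\cite{Ran}, Corollary
5.1).

\begin{lemma}\label{smooth}
Every contracted curve $C$ is isomorphic to $\mathbb P^1$, and
$\Hilb(\widetilde X)$ is smooth of dimension $4$ at $[C]$.
\end{lemma}

\begin{proof}
We have $R^if_*\mathcal O_{\widetilde X}=0$ for $i>0$ by
Grauert-Riemenschneider vanishing, and $R^2f_*$ kills every coherent sheaf
because the fibers have dimension at most one. Therefore
$H^1(\mathcal O_W)=0$ for every closed subscheme $W$ supported in a fiber.
Taking $W=C$, we get $C\cong\mathbb P^1$.

Let $N$ be the normal bundle of $C$. In the sequence
\[
0\lto N^*\lto\mathcal O_{\widetilde X}/I_C^2\lto\mathcal O_C\lto0,
\]
the constants lift and the middle term has no $H^1$. Hence $H^1(N^*)=0$. Using
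in turn the normal sequence, the symplectic form and the conormal sequence, we
find
\[
h^1(N)=h^1(T_{\widetilde X|C})=h^1(\Omega_{\widetilde X|C})=h^1(\Omega_C)=1.
\]
Since $N$ has rank $5$ and degree $-2$, we have $\chi(N)=3$. So the tangent
space $H^0(N)$ of the Hilbert scheme has dimension $4$, and Ran's estimate
finishes the proof.
\end{proof}

Being a smooth connected curve, and having degree zero against the pull-back of
an ample divisor on $X'$, are open conditions. So the contracted curves form a
non-empty open subscheme $Z\subset\Hilb(\widetilde X)$, smooth of pure
dimension $4$. Its universal family $q:U\to Z$ is a smooth
$\mathbb P^1$-fibration. Let $e$ be the evaluation map. As $f\circ e$ is
constant on the fibers of $q$, we get a commutative diagram
\[
\xymatrix{
U\ar[r]^{e}\ar[d]_{q} & \widetilde X\ar[d]^{f}\\
Z\ar[r]^{h} & X'
}
\]
in which $e$ and $h$ have finite fibers. By Theorem \ref{contraction}(ii),
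$e(U)\subset\widetilde B$, and the induced morphism $Z\to S$ is injective over
$S^\circ$.

\begin{lemma}\label{proper}
$Z$ is connected and projective, $Z\to S$ is birational, and
$e(U)=\widetilde B$.
\end{lemma}

\begin{proof}
Each component of $U$ has dimension $5$, so it dominates $\widetilde B$ by
Proposition \ref{boundary}(ii). Hence each component of $Z$ dominates $S$. By
the injectivity over $S^\circ$, there is only one component, and it is
birational to $S$.

In particular, all contracted curves have the same Hilbert polynomial. Let
$[W]$ be a point in the closure of $Z$, and let $C\subset W$ be a reduced
irreducible curve. The pull-back of an ample divisor on $X'$ is nef and has
degree zero on $W$, so $C$ is contracted. Then $C$ and $W$ have the same
Hilbert polynomial, and $W=C$. Thus $Z$ is closed in the Hilbert scheme, and
$e(U)$ is closed and dense in $\widetilde B$.
\end{proof}

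\begin{lemma}\label{embedding}
$Z$ carries a symplectic form, and $e:U\to\widetilde B$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $q$ is a $\mathbb P^1$-fibration, $q_*\Omega_U^2=\Omega_Z^2$. So
$e^*\sigma=q^*\omega$ for a $2$-form $\omega$ on $Z$. Take $[C]\in Z$, with
normal bundle $N$. For $x\in C$, the map $dq$ identifies the kernel of $de$ at
$(x,[C])$ with the space of those $s\in H^0(N)=T_{[C]}Z$ that vanish at $x$.
There are two cases.
\begin{enumerate}[(1)]
\item No non-zero section of $N$ has a zero. Then $e$ is an immersion along
$q^{-1}([C])$. The restriction of $\sigma$ to a hyperplane has rank $4$, so
$\omega$ is non-degenerate at $[C]$.
\item $N$ has a summand $\mathcal O(a)$ with $a\geqslant1$. Then
$P=H^0(\mathcal O(a))\subset T_{[C]}Z$ has dimension at least $2$. Each
$s\in P$ has a zero, so $s=dq(v)$ for a tangent vector $v$ with $de(v)=0$. From
$q^*\omega=e^*\sigma$ and $h\circ q=f\circ e$, we see that $P$ lies in the
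kernels of both $\omega$ and $dh$.
\end{enumerate}
Thus case (2) occurs exactly on the zero set of
$\omega\wedge\omega\in H^0(K_Z)$. If this set is not empty, it contains an
irreducible threefold $D$. At every smooth point of $D$, the tangent space of
$D$ meets $P$ non-trivially, so $h_{|D}$ is not an immersion there. This is
impossible for a finite morphism in characteristic zero. Therefore $\omega$ is
symplectic and $e$ is an immersion everywhere.

It remains to show that $e$ is injective. If it is not, let $\Gamma$ be a
component of the complement of the diagonal in $U\times_{\widetilde X}U$. As
$\widetilde X$ is smooth, $\dim\Gamma\geqslant5+5-6=4$. A point of $\Gamma$
consists of two distinct contracted curves $C,C'$ and a point of $C\cap C'$.
The two curves lie in one fiber of $f$, so $C$ determines the other data up to
finitely many choices. Hence the first projection $\Gamma\to Z$ is dominant,
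and we find two distinct contracted curves over one point of $S^\circ$. This
contradicts Theorem \ref{contraction}(ii).
\end{proof}

\begin{proposition}\label{A1}
The morphism $h$ is a closed embedding. Near each point of $h(Z)$, the variety
$X'$ is analytically isomorphic to $\mathbb C^4\times\{uv=w^2\}$ near the
origin.
\end{proposition}

\begin{proof}
For a contracted curve $C$, adjunction gives
$\widetilde B\cdot C=K_{\widetilde B}\cdot C=-2$. So $-\widetilde B$ is
$f$-nef, and $R^1f_*\mathcal O(-\widetilde B)=0$ by the relative
Kawamata-Viehweg vanishing theorem. Hence
$\mathcal O_{X'}\to f_*\mathcal O_{\widetilde B}=h_*\mathcal O_Z$ is
surjective, and the finite morphism $h$ is a closed embedding. We identify $Z$
with its image.

Take $z\in Z$, a small analytic neighborhood $V$ of $z$ in $X'$, and a
holomorphic map $t:V\to\mathbb C^4$ that restricts to a chart on $Z\cap V$. The
map $t\circ f$ is a submersion along $f^{-1}(z)$, because its restriction to
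$\widetilde B$ is. After shrinking $V$, it is a submersion on $f^{-1}(V)$. For
$\lambda$ near $t(z)$, its fiber $\widetilde V_\lambda$ is a smooth surface
with trivial canonical bundle. This surface contains exactly one contracted
curve, which is a $(-2)$-curve by adjunction.

The Koszul complex of $t\circ f-\lambda$ is a finite free resolution of
$\mathcal O_{\widetilde V_\lambda}$. Since
$R^if_*\mathcal O_{\widetilde X}=0$ for $i>0$, it stays exact under $f_*$. In
other words, the Koszul complex of $t-\lambda$ on $V$ resolves
$f_*\mathcal O_{\widetilde V_\lambda}$. So $t$ is flat near $z$, and
$t^{-1}(\lambda)$ is the normal surface obtained from $\widetilde V_\lambda$ by
contracting the $(-2)$-curve. It has an $A_1$-singularity at the point where it
meets $Z$.

The germ $(X',z)$ is thus the total space of a deformation of an
$A_1$-singularity. By versality, it has an equation $uv-w^2=a(t)$. All nearby
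fibers are singular, so $a$ vanishes identically.
\end{proof}

\section{The base of the contraction}

\begin{proof}[Proof of Main Theorem]
Take $f$ as in Theorem \ref{contraction}. By Zariski's main theorem, its
exceptional locus is the union of the contracted curves, and this is
$\widetilde B$ by Lemma \ref{proper}. This proves (i).

In particular, $X'$ is smooth outside $f(\widetilde B)$. By Lemma
\ref{embedding} and Proposition \ref{A1}, $\widetilde B\to f(\widetilde B)$ is
the smooth $\mathbb P^1$-fibration $q:U\to Z$, and the singularities of $X'$
are as stated in (ii). The fibration has a rational section by Proposition
\ref{boundary}(ii) and Lemma \ref{proper}. The closure of this section is a
divisor of degree one on the fibers, so $q$ is even the projectivization of a
vector bundle of rank two.

Finally, $Z$ is smooth and projective with trivial canonical bundle, and it is
birational to $S$, hence to $Y=\Kum(\hat A)\times\Kum(A)$. So the next claim
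gives $Z\cong Y$.

\begin{claim}
Let $Y=Y_1\times Y_2$ be a product of two projective K3 surfaces, and $Z$ a
smooth projective variety with trivial canonical bundle. Then every birational
map $\phi:Y\dashrightarrow Z$ is an isomorphism.
\end{claim}

Both canonical bundles are trivial, so $\phi$ is an isomorphism in codimension
one (\cite{K-M}, \S 3.8). Let $\mathcal L$ be the strict transform on $Y$ of a
very ample line bundle on $Z$. The complete linear system $|\mathcal L|$
defines $\phi$ and has no fixed component. Since $H^1(\mathcal O_{Y_i})=0$, we
have $\mathcal L=\mathcal L_1\boxtimes\mathcal L_2$, and
$H^0(\mathcal L)=H^0(\mathcal L_1)\otimes H^0(\mathcal L_2)$. Hence each
$|\mathcal L_i|$ is non-empty and has no fixed component. On a K3 surface, such
a complete linear system has no base point (\cite{SD}, Corollary 3.2). So
$|\mathcal L|$ has none, and $\phi$ is a morphism. Its Jacobian determinant is
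a non-zero section of a trivial line bundle, so $\phi$ is \'etale. Being proper
and birational, it is an isomorphism. This proves the claim and the theorem.
\end{proof}

\end{document}
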